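# Capture of discrete random walks by traps of arbitrary shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle making isotropic jumps of root-mean-square length $\sigma$ in 3D is known to see an absorbing sphere of radius $R$ as one of radius $R-c\sigma$. We determine what becomes of this law when no smoothness is assumed of the trap. For every compact trap of electrostatic capacity $R>0$, the effective radius is at most $R-c\sigma+o(\sigma)$, and only a sphere attains this bound. For traps that fill a fixed fraction of each small ball centered on them, which include aggregates and solids with fractal surfaces, the loss is given up to constant factors by the second moment of harmonic measure at scale $\sigma$. For these traps we also find necessary and sufficient conditions for the loss to be of order $\sigma$, and for its coefficient to be set by the extrapolation length $c\sigma$. The universal escape probability from the surface extends as well.

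## I. Introduction

Brownian motion in $d\ge3$ dimensions is transient, and its chance of meeting a compact trap $K$ is given by electrostatics. The capture probability from $x$ is $u(x)=\Gamma*\mu(x)$, where $-\nabla^2\Gamma=\delta_0$ and $\mu$ is the equilibrium measure of $K$ [1]. The escape probability is $v=1-u$. The total charge $\Phi_0=\mu(K)$ is the steady flux to the trap at unit density and diffusivity. In 3D, $u(x)\sim R/|x|$ with capacity $R=\Phi_0/4\pi$.

Simulations replace diffusion by jumps, and capture a particle only when it lands in $K$. Building on Refs. [2,3], Ziff, Majumdar and Comtet [4] solved this problem for a 3D sphere and bounded jumps. They found the capture probability $(R-c\sigma)/|x|$ from far away, and the escape probability $\sigma/(R\sqrt6)$ from the surface. They also raised the question of how the jump length affects simulations of aggregation, where the trap is far from spherical.

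The boundary shift $c\sigma$ goes back to Siegmund [5] in one dimension. Gobet and Menozzi [6] established it for Gaussian Euler steps in $C^2$ domains, and Menozzi [7] treated Brownian motion in a cone. Jiang and Kennedy [8] and Wang, Xiang and Zou [9] found first-order corrections for non-Gaussian isotropic steps in smooth domains. For rough surfaces, Halsey and Leibig [10] argued that a related quantity, the impedance of an electrode, is controlled by the second moment of harmonic measure. Here we prove sharp results for the capture problem with no smoothness or connectivity assumption on the trap.

Let $K\subset\mathbb R^d$, $d\ge3$, be compact with $\Phi_0>0$. The jumps are independent copies of $\sigma X$, where $X$ is isotropic, $X\ne0$ almost surely, $E|X|^2=1$, and all moments are finite. This includes Pearson, Gaussian and exponential flights. With $\hat g$ the characteristic function of one coordinate of $X$, the extrapolation constant is
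$$c=-\frac1\pi\int_0^\infty\ln\left[\frac{1-\hat g(k)}{k^2/2d}\right]\frac{dk}{k^2}.$$

Let $S(x)$ be the probability that the walk from $x$ never lands in $K$ at steps $n\ge1$. The discrete flux and the loss of flux are
$$\Phi_\sigma=\frac{2d}{\sigma^2}\int_KS\,dx,\qquad \Delta_\sigma=\Phi_0-\Phi_\sigma .$$
We show below that $1-S(x)\sim\Phi_\sigma\Gamma(x)$ at infinity, so the effective radius in 3D is $R_\sigma=\Phi_\sigma/4\pi$.

Write $\delta(x)=\operatorname{dist}(x,K)$ and $K_r=\{\delta\le r\}$, and let $\mu_r$ be the equilibrium measure of $K_r$. Two Brownian quantities govern the loss:
$$J=\lim_{r\downarrow0}\int|\nabla v|\,d\mu_r,\qquad I(r)=r^{2-d}\int\mu(B(y,r))\,d\mu(y).\tag{1}$$
The limit is monotone and lies in $(0,\infty]$. For a smooth trap, $J=\int_{\partial K}(\partial_nv)^2dA$.

**Theorem 1.** *For every trap,*
$$\liminf_{\sigma\to0}\Delta_\sigma/\sigma\ge cJ .$$
*In 3D one has $J\ge4\pi$, so that*
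$$R_\sigma\le R-c\sigma+o(\sigma).\tag{2}$$
*Equality in (2) requires $u=R/|x-x_0|$ in the unbounded component of $\mathbb R^3\setminus K$. That is, the trap seen from outside must be a sphere, up to a set of zero capacity.*

Upper bounds on the loss need a hypothesis, since a flat disc has positive capacity but is never landed on. Call $K$ *$\kappa$-thick at scale $r$* if $|K\cap B(y,r)|\ge\kappa r^d$ for all $y\in K$. Call it *thick* if this holds for some $\kappa>0$ and all $r$ up to some $r_0>0$.

**Theorem 2.** *If $K$ is $\kappa$-thick at the single scale $\sigma$, then*
$$C^{-1}I(\sigma)\le\Delta_\sigma\le C\min\{I(\sigma),\,\sigma J\},$$
*where $C$ depends only on $d$, $\kappa$ and the law of $X$.*

Together, the two theorems show that a thick trap has loss $O(\sigma)$ if and only if $J<\infty$.

When $J<\infty$, the field $\nabla v$ has a limit $G$ along a Brownian path as the path reaches the trap, at a point $y$. We set $G=0$ on escaping paths. Call $K$ *solid* if the fraction of $B(y,r)$ occupied by $K$ tends to $1/2$ in probability as $r\to0$, on the event $G\neq0$. It suffices that $K$ have density $1/2$ at $\mu$-almost every point.

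**Theorem 3.** *Let $K$ be thick and $J<\infty$. Then*
$$\Delta_\sigma=cJ\sigma+o(\sigma)\tag{3}$$
*if and only if $K$ is solid. In that case, for each $x$ in the unbounded component of $\mathbb R^d\setminus K$,*
$$S(x)=v(x)+c\sigma E_x|G|+o(\sigma).\tag{4}$$
*If in addition $X$ has a density, or $\partial K$ has a tangent plane $\mu$-almost everywhere, then the escape probability from the surface obeys*
$$S(y)/\sigma\to|G|/\sqrt{2d}\quad\text{in probability on }\{G\ne0\}.\tag{5}$$

For the 3D sphere, $|G|=1/R$ on capture, $E_x|G|=1/|x|$ and $J=4\pi$. Equations (3)–(5) then reproduce both results of Ref. [4] to order $\sigma$.

## II. Derivation of results

We first express the loss exactly as an average of the discrete escape probability over $\mu$. We then study that average along a Brownian path. When $J<\infty$, the path sees a flat wall as it arrives, however irregular the trap may be elsewhere.

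Put $\Omega=\mathbb R^d\setminus K$, $s=1_\Omega S$, $P_\sigma f(x)=Ef(x+\sigma X)$ and $P=P_1$. Thus $S=P_\sigma s$. The sum of two jumps has a density, so $|\hat g(k)|<1$ for $k\ne0$ and $\hat g\to0$ at infinity. For the same reason the central limit theorem holds in total variation [11].

Let $Y_t$ be Brownian motion with generator $\nabla^2$, and let $T$ and $T_r$ be its hitting times of $K$ and $K_r$. A function evaluated at $Y_T$ or $Y_{T_r}$ counts as zero when that time is infinite. The symbol $\mathbb E$ integrates over paths started from the unnormalized equilibrium measure of a very large sphere around $K$, and "in probability" refers to this finite measure. We use the following classical facts [1].

- Under $\mathbb E$, the points $Y_T$ and $Y_{T_r}$ have distributions $\mu$ and $\mu_r$.
- Inside the large sphere, the occupation density before $T$ is $v$.
- The function $v$ is subharmonic. It vanishes on $K$ outside a set of zero capacity, hence almost everywhere on $K$ for both volume and $\mu$.

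We also need the half-line problem. Start one coordinate of the walk with $\sigma=1$ at height $h>0$, and kill it when it becomes nonpositive. Let $F(h)$ be $h$ plus the mean depth at which it is killed, and set $F=0$ for $h\le0$. By optional stopping, $F(h)$ is the increasing limit of $E[\text{height at step }n;\ \text{alive}]$. Hence $F$ is nondecreasing and $PF=F$ for $h>0$. It is known [3,5,12] that
$$PF(0)=1/\sqrt{2d},\qquad F(h)-h\to c\quad(h\to\infty),\tag{6}$$
and that the probability of surviving $n$ steps is $O(n^{-1/2})$ for bounded $h$.

### (i) An exact formula for the loss

Define
$$\varphi(x)=2d\,E\,[\Gamma(x)-\Gamma(X)]_+,\qquad \varphi_\sigma(x)=\sigma^{-d}\varphi(x/\sigma).$$
For $|X|=r$, the positive part is the Green's function of $B(0,r)$ with pole at $0$. Its integral is $r^2/2d$, and its Laplacian is the uniform probability on the sphere minus $\delta_0$. So $\varphi$ is a radial probability density with all moments, positive in the open unit ball, and
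$$\frac{2d}{\sigma^2}(P_\sigma f-f)=\nabla^2(\varphi_\sigma*f).\tag{7}$$
In particular $\varphi*F$ is affine for $h\ge0$. By (6) and monotonicity,
$$\varphi*F=h+c\quad(h\ge0),\qquad \varphi*F\le c\quad(h\le0).\tag{8}$$

Along the walk, $v$ is a bounded submartingale, and the walk almost surely avoids sets of zero capacity. Stopping at capture gives $s\ge v$ in $\Omega$. Now set
$$V=\varphi_\sigma*s,\qquad \nu=\frac{2d}{\sigma^2}1_KS,\qquad w=V-v\ge0 .$$
Equation (7) gives $\nabla^2V=\nu$. Since $V\to1$ at infinity, $V=1-\Gamma*\nu$.

Thus $V$ is continuous everywhere and harmonic in $\Omega$, and $w(x)=E_xV(Y_T)$ there. Symmetry of $\Gamma$ gives $\int\Gamma*\nu\,d\mu=\int u\nu\,dx=\Phi_\sigma$. Therefore, for every trap and every $\sigma$,
$$\Delta_\sigma=\int V\,d\mu=\mathbb E\,w(Y_{T_r})\qquad(r>0).\tag{9}$$

The difference $q=V-s$ satisfies
$$\frac{2d}{\sigma^2}(1-P_\sigma)q=\nu-\varphi_\sigma*\nu .\tag{10}$$
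We claim that for every $m$,
$$|q|\le C_m(1+\delta/\sigma)^{-m}.\tag{11}$$

To prove this, take $\sigma=1$ and call a function negligible if it obeys all the bounds (11). Applying $P$ preserves this property. By (10), $(1-P)q$ is negligible. So is $\varphi*q=\varphi*V-V$, by the mean value property. Hence $q-P^n(q-\varphi*q)$ is negligible for each $n$.

The map $q\mapsto P^n(q-\varphi*q)$ is convolution with a signed measure that has all moments. Its total variation $\epsilon_n$ tends to zero by the central limit theorem. So $Q(r)=\sup_{\delta\ge r}|q|\le1$ satisfies
$$Q(r)\le\epsilon_nQ(r/2)+C_{n,m}r^{-m}.$$
Choosing $\epsilon_n\le2^{-m-1}$ and iterating proves (11). In particular, $1-S=\Gamma*\nu+q\sim\Phi_\sigma\Gamma$ at infinity.

Fourier transformation of (10) gives $\hat q=\sigma^2M(\sigma k)\hat\nu$, where $M=(1-\hat\varphi)/[2d(1-\hat g)]$. This function is continuous and positive, with positive finite limits at $0$ and $\infty$. So $A^{-1}\le M\le A$ for a constant $A$.

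Since $w=\Gamma*(\mu-\nu)$, we have $\int|\nabla w|^2=\int w\,d\mu-\int w\nu$. Also $w=q$ almost everywhere on $K$. Equation (9) and Plancherel's theorem yield
$$\Delta_\sigma=\int|\nabla w|^2+\int q\nu,\qquad \int q\nu\ge\frac1A\max\left\{\sigma^2\!\int\nu^2,\ \sigma^{-2}\!\int q^2\right\}.\tag{12}$$

### (ii) The field along a Brownian path

Let $b=|\nabla v|$. The Stein–Weiss inequality [13] states that, in $\Omega$ and wherever $b>0$,
$$\nabla^2b\ge\frac{|\nabla b|^2}{(d-1)b}.\tag{13}$$
Equivalently, $b^\gamma$ is subharmonic for $\gamma=(d-2)/(d-1)<1$. In particular $b$ is subharmonic, so $E_xb(Y_{T_r})$ increases as $r\downarrow0$ to a limit $H(x)$, and $J=\mathbb EH(Y_0)$.

Suppose $J<\infty$. By Harnack's inequality, $H$ is finite in the unbounded component of $\Omega$. As in the probabilistic theory of Hardy spaces, Doob's $L^{1/\gamma}$ inequality for $b^\gamma(Y_{t\wedge T_r})$ gives
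$$E_x\sup_{t<T}b(Y_t)\le C_dH(x).\tag{14}$$
The local martingale $\nabla v(Y_t)$ therefore converges to a limit $G$ as $t\uparrow T$. Moreover,
$$H(x)=E_x|G|,\qquad J=\mathbb E|G|,\qquad H(Y_{T_r})\to|G|\ \text{ in }L^1 .\tag{15}$$

On $T<\infty$, put $y=Y_T$ and rescale about this point:
$$v_\sigma(z)=\frac{v(y+\sigma z)}{\sigma},\qquad s_\sigma(z)=\frac{s(y+\sigma z)}{\sigma},\qquad \Omega_\sigma=\frac{\Omega-y}{\sigma}.$$
On $G\ne0$, write $a=|G|$ and $h=z\cdot G/a$.

**Lemma.** *If $J<\infty$, then on $G\neq0$, in probability, $v_\sigma\to ah$ locally in measure on the half-space $h>0$.*

*Proof.* Let $\tau$ be the first time at which $v(Y_t)=\sigma$. On $T<\infty$, the martingale $v(Y_t)$ tends to $0$ as $t\uparrow T$, so $\tau<T$ and $\tau\uparrow T$ as $\sigma\to0$. On $T=\infty$, we have $\tau=\infty$ for small $\sigma$.

On $\tau<\infty$, put $G_\sigma=\nabla v(Y_\tau)$ and
$$\beta_t=\frac{Y_{\tau+\sigma^2t}-Y_\tau}{\sigma},\quad T'=\frac{T-\tau}{\sigma^2},\quad \tilde v(z)=\frac{v(Y_\tau+\sigma z)}{\sigma},\quad \ell(z)=1+G_\sigma\cdot z .$$
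Given the path up to $\tau$, the process $\beta$ is a Brownian motion. For $t<T'$, the difference $(\tilde v-\ell)(\beta_t)$ is a stochastic integral with integrand $\nabla v-G_\sigma$. This integrand tends to zero uniformly along the path. Hence the difference tends to zero in probability, uniformly on bounded time intervals.

Now $\tilde v(\beta_t)$ is positive before $T'$ and tends to $0$ at $T'$. On $G\ne0$, the time that $\ell(\beta)$ takes to reach $-1$ is tight. It follows that $T'$ and $\beta_{T'}$ are tight there, and that $\ell(\beta_{T'})\to0$ in probability.

Fix $L$ and $\epsilon<1/2$, and let
$$D=\{z:\ |z|<L,\ \ell(z)\ge2\epsilon,\ |\tilde v(z)-\ell(z)|>\epsilon\}.$$
This set is determined at time $\tau$. Suppose $|D|\ge\epsilon$ and $|G_\sigma|\le L$. Then, with conditional probability bounded below in terms of $L$ and $\epsilon$, we have $\beta_1\in D$ and $\ell(\beta_t)\ge\epsilon$ for all $t\le1$.

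On that event, either $T'\le1$ and $\ell(\beta_{T'})\ge\epsilon$, or $T'>1$ and $|\tilde v-\ell|(\beta_1)>\epsilon$. Both alternatives have probability tending to zero. Since $L$ and $\epsilon$ are arbitrary, $\tilde v-\ell\to0$ locally in measure on $\ell>0$. Moving the origin to $\beta_{T'}$ and using $G_\sigma\to G$ proves the lemma. ∎

Since $v=0$ almost everywhere on $K$, the lemma also shows that $\Omega_\sigma$ fills the half-space $h>0$, locally in measure.

### (iii) Proof of Theorem 1

*The case $J<\infty$.* Every sequence $\sigma\to0$ has a subsequence along which the lemma holds almost surely. Work along such a subsequence.

Start the rescaled walk with an integrable density $\chi\ge0$, and kill it whenever it is outside $\Omega_\sigma$, including at step $0$. Let $p_{n,\sigma}$ be its density at step $n$, and let $p_n$ be the same density for the half-space $h>0$. The Markov property gives
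$$\int\chi s_\sigma=\int p_{n,\sigma}s_\sigma\ge\int p_{n,\sigma}v_\sigma .\tag{16}$$
Killing the walk in $h\le0$ as well gives a smaller density, which tends to $p_n$ in $L^1$. Fatou's lemma, followed by $n\to\infty$, shows that for all such $\chi$,
$$\liminf\int_{h>0}\chi s_\sigma\ge a\int\chi F .\tag{17}$$
With $\chi=\varphi$ and (8), this gives $\liminf V(y)/\sigma\ge c|G|$. Equations (9) and (15) and Fatou's lemma prove the bound.

*The case $J=\infty$.* We compare with a trap that absorbs at the finite rate $\lambda=A/\sigma^2$. Its escape probability is
$$U(x)=E_x\exp\Big(-\lambda\int_0^\infty1_K(Y_t)\,dt\Big)\ge v(x).$$
The Feynman–Kac formula gives $1-U=\Gamma*\nu'$ with $\nu'=\lambda1_KU$. Put $\Delta'=\int U\,d\mu$.

For bounded densities $\nu_1,\nu_2$ on $K$, consider
$$[\nu_1,\nu_2]=\int\Gamma*(\mu-\nu_1)\,d(\mu-\nu_2)+\lambda^{-1}\!\int\nu_1\nu_2 .$$
This is an inner product of the pairs $(\mu-\nu_i,\nu_i)$. Because $\Gamma*(\mu-\nu')=U-v$, we have $[\nu',\nu_2]=\Delta'$ for every $\nu_2$. Also $[\nu,\nu]\le\Delta_\sigma$ by (12). The Cauchy–Schwarz inequality gives $\Delta'\le\Delta_\sigma$.

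The positive $C^1$ function $U$ solves $\nabla^2U=\lambda1_KU$. Harnack's inequality and the interior gradient estimate on balls of radius $\sigma$ give $|\nabla U|\le CU/\sigma$ everywhere. Since $|\nabla U|$ is subharmonic in $\Omega$ and vanishes at infinity,
$$\int|\nabla U|\,d\mu_r\le\int|\nabla U|\,d\mu\le C\Delta_\sigma/\sigma .$$

Suppose $\Delta_\sigma/\sigma$ stays bounded along some sequence $\sigma\to0$. Then $\mathbb E(U-v)(Y_0)=\Delta'\to0$. The nonnegative harmonic function $U-v$ and its gradient then tend to zero locally uniformly in the unbounded component of $\Omega$. So $\int b\,d\mu_r$ is bounded independently of $r$, contradicting $J=\infty$.

*The inequality $J\ge4\pi$.* For smooth traps this is contained in the monotonicity theorem of Agostiniani and Mazzieri [14]; see also Colding [15]. We extend it to arbitrary traps, and may assume $J<\infty$.

In 3D, (13) shows that $\psi=b/u$ obeys
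$$\nabla^2\psi\ge\frac{|\nabla b-2b\nabla u/u|^2}{2bu}\tag{18}$$
wherever $b>0$. So $\psi$ is subharmonic, and $\psi(x)\le\Psi_r(x):=E_x\psi(Y_{T_r})$. At infinity,
$$\psi\sim\frac1{|x|},\qquad \Psi_r\sim\frac{\mathbb E\psi(Y_{T_r})}{4\pi|x|}.$$
Hence $\mathbb E\psi(Y_{T_r})\ge4\pi$. Near $K$ the function $u$ is bounded below, and it tends to $1$ along captured paths. By (14) and dominated convergence, $\mathbb E\psi(Y_{T_r})$ increases to $J$. Thus $J\ge4\pi$.

If $J=4\pi$, then $\Psi_r-\psi$ is nonnegative, superharmonic and $o(1/|x|)$, so it vanishes near infinity. By (18), $b/u^2$ is constant there. Therefore $t^{-2}\int_{u=t}b^2\,dA$ is constant for small $t$. The rigidity part of Theorem 1.1 of Ref. [14] states that this forces $u$ to be rotationally symmetric; we apply it outside a distant level surface. Analytic continuation completes the proof. ∎

### (iv) Proof of Theorem 2

Take a maximal $r$-separated set $\{y_j\}$ in $K$, and let $B_j=B(y_j,r)$. These balls cover $K$, and their dilates by a fixed factor $L\ge1$ have bounded overlap. Writing $\asymp$ for equality up to constant factors, we get
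$$I(Lr)\asymp I(r)\asymp r^{2-d}\sum_j\mu(LB_j)^2.\tag{19}$$

The kernel $\Gamma-\varphi*\Gamma$ is nonnegative, and is bounded below by a positive constant on $|x|\le1/2$. For $\mu$-almost every $y$ we therefore have
$$V(y)\ge\varphi_\sigma*v(y)=(\Gamma-\varphi_\sigma*\Gamma)*\mu(y)\ge C^{-1}\sigma^{2-d}\mu(B(y,\sigma/2)).$$
With (9) and (19), this proves the lower bound. Thickness was not needed for it.

Thickness at a scale $r\ge\sigma$ has two consequences. First, the Poincaré inequality gives
$$\int_{4B_j}w^2\le Cr^2\int_{4B_j}|\nabla w|^2+C\int_{K\cap B_j}w^2 .$$
Sum over $j$, and use (12) together with $s-v=w-q$. The result is
$$\int_{K_{3r}}\big[w^2+(s-v)^2\big]\le Cr^2\Delta_\sigma .\tag{20}$$

Second, for $y\in K$,
$$\sup_{B(y,3r)}v\le Cr^{2-d}\mu(B(y,4r)).\tag{21}$$
To see this, write $v=f-g$ in $B(y,4r)$, where $g$ is the Green potential of $\mu$ in that ball and $f\ge v$ is harmonic. Then $f=g$ almost everywhere on $K$, and $\int g\le Cr^2\mu(B(y,4r))$. Averaging over $K\cap B(y,r)$ and applying Harnack's inequality to $f$ proves (21).

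After time $T_\sigma$, the path takes a mean time $\sigma^2/8d$ to move a distance $\sigma/2$. Positive harmonic functions change by a bounded factor during this time. Since the occupation density is $v$, every nonnegative harmonic $f$ in $\Omega$ satisfies
$$\mathbb E\,(f^2/v)(Y_{T_\sigma})\le C\sigma^{-2}\int_{K_{2\sigma}}f^2 .\tag{22}$$

Take $f=w$, and use (20) and the Cauchy–Schwarz inequality. For any event $\mathcal A$,
$$\mathbb E[w(Y_{T_\sigma});\mathcal A]\le C\big(\Delta_\sigma\,\mathbb E[v(Y_{T_\sigma});\mathcal A]\big)^{1/2}.\tag{23}$$
By (9), this implies $\Delta_\sigma\le C\,\mathbb Ev(Y_{T_\sigma})$. Taking $f=v$ in (22), and using (21) and (19), we obtain $\Delta_\sigma\le CI(\sigma)$.

Finally, suppose $J<\infty$ and $\delta(x)=\sigma$. By thickness, $Y_{\sigma^2}\in K$ with probability at least $1/C$. On that event the martingale $v(Y_{t\wedge T})$ has dropped to zero by time $\sigma^2$. The Burkholder–Davis–Gundy inequality and (14) give
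$$v(x)\le CE_x|v(Y_{T\wedge\sigma^2})-v(x)|\le C\sigma E_x\sup_{t<T}b(Y_t)\le C\sigma H(x).\tag{24}$$
Since $\mathbb EH(Y_{T_\sigma})=J$, we conclude that $\Delta_\sigma\le C\sigma J$. ∎

### (v) Proof of Theorem 3

Constants may now depend on $K$. Theorem 2 gives $\Delta_\sigma\le C\sigma$. Applied with step length $r$, it also gives $I(r)\le Cr$ for $r\le r_0$. For $r>r_0$ this bound is trivial, and (20) remains valid by Hardy's inequality.

*Bounds near the hitting point.* For $L\ge1$, put $r=L\sigma$ and
$$N_L=\Big(L^{-d}\int_{|z|<L}(s_\sigma-v_\sigma)^2\Big)^{1/2}.$$
The point $y$ has distribution $\mu$. The Cauchy–Schwarz inequality, (19) and (20) give
$$\mathbb EN_L\le\frac1\sigma\sum_j\mu(B_j)\Big(r^{-d}\!\int_{2B_j}(s-v)^2\Big)^{1/2}\le\frac C\sigma\sqrt{I(r)\Delta_\sigma}\le C\sqrt L .\tag{25}$$
Also $\mathbb E\sup_{|z|<L}v_\sigma\le CL$. This follows from (21) if $r\le r_0$, and from $v\le1$ otherwise.

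To get a pointwise bound, note that $s_\sigma\le P^2s_\sigma$. Split the two-step density into nonnegative parts $g_1+g_2$, with $g_1$ bounded and compactly supported and $\int g_2\le1/2$. Iteration gives $s_\sigma\le\omega*s_\sigma$, where $\omega=\sum_{j\ge0}g_2^{*j}*g_1$ is bounded and decays faster than any power.

The preceding bounds then imply $\mathbb E\sup_{|z|<L}s_\sigma\le CL^{d+1}$. Summing over dyadic $L$, we find random variables $\Lambda_\sigma$ with
$$s_\sigma(z)\le\Lambda_\sigma(1+|z|)^{d+2},\qquad \mathbb E\Lambda_\sigma\le C.\tag{26}$$

*The boundary layer.* Assume that $K$ is solid. In the rest of the proof, limits of random quantities are in probability on $G\ne0$. The lemma and solidity imply that $1_{\Omega_\sigma}\to1_{h>0}$ locally in measure.

Let $\chi$ be the indicator of a ball centered at $0$. Then $p_{n,\sigma}\le P^n\chi\le1$, and $p_{n,\sigma}\to p_n$ in $L^1$ and $L^2$. From (16),
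$$\int\chi s_\sigma\le\int p_{n,\sigma}v_\sigma+\|p_{n,\sigma}\|_2L^{d/2}N_L+\Lambda_\sigma\!\int_{|z|>L}(1+|z|)^{d+2}P^n\chi .\tag{27}$$
By the lemma, (26) and $v_\sigma\le s_\sigma$, the first term tends to $a\int p_nh\le a\int\chi F$.

For even $n$ we have $p_n\le P^{n/2}p_{n/2}$. Apply Plancherel's theorem, treating $|k|\le1$ and $|k|>1$ separately. For some $\theta<1$ this gives
$$\|p_n\|_2\le Cn^{-d/4}\|p_{n/2}\|_1+C\theta^n\le Cn^{-d/4-1/2}.$$

Choose $L=n^{1/2+\epsilon}$ with $0<\epsilon<1/(2d+2)$. By (25),
$$\|p_n\|_2L^{d/2}\,\mathbb EN_L\le Cn^{-1/4+\epsilon(d+1)/2}\to0\qquad(n\to\infty),$$
uniformly in $\sigma$. The last integral in (27) also tends to zero, because $X$ has all moments.

Letting first $\sigma\to0$ and then $n\to\infty$ gives $\int\chi s_\sigma\le a\int\chi F+o(1)$. For any $0\le f\le\chi$, apply (17) to both $f$ and $\chi-f$. This yields
$$\int fs_\sigma\to a\int fF .\tag{28}$$
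By (26), this extends to every $f$ with $\int|f|(1+|z|)^{d+2}<\infty$.

*The flux.* By (28) and (26), $\varphi*s_\sigma\to a\,\varphi*F$ locally in $L^1$. Likewise $v_\sigma\to ah_+$, since $K$ fills the lower half-space.

Write $Y_{T_\sigma}=y+\sigma z_\sigma$. The variables $z_\sigma$ are tight: by thickness, the path has a fixed chance of capture each time its distance from $Y_{T_\sigma}$ doubles between the scales $\sigma$ and $r_0$.

Since $w$ is harmonic in $\Omega$, the quantity $w(Y_{T_\sigma})/\sigma$ is the mean of $\varphi*s_\sigma-v_\sigma$ over $B(z_\sigma,1)$. By (8) it is at most $ca+o(1)$. For $\epsilon>0$, the event
$$\mathcal A=\{G=0\}\cup\{w(Y_{T_\sigma})/\sigma>c|G|+\epsilon\}$$
therefore has $\mathbb E[|G|;\mathcal A]\to0$. Equations (23), (24) and (15) give $\mathbb E[w(Y_{T_\sigma});\mathcal A]=o(\sigma)$. By (9), $\limsup\Delta_\sigma/\sigma\le cJ+\epsilon\Phi_0$. Together with Theorem 1, this proves (3).

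*Fixed starting points.* The nonnegative variables $V(Y_T)/\sigma$ are asymptotically at least $c|G|$, and their integrals tend to $c\,\mathbb E|G|$. Hence they converge to $c|G|$ in $L^1$. Harnack's inequality transfers this convergence to paths started at $x$, so $w(x)/\sigma\to cE_x|G|$. Since $S=v+w-q$ in $\Omega$, (11) gives (4).

*The surface.* With $X_1,X_2$ independent copies of $X$,
$$S(y)/\sigma=E\big[1_{\Omega_\sigma}(X_1)\,s_\sigma(X_1+X_2)\big].$$
Under either extra hypothesis of the theorem, $1_{\Omega_\sigma}\to1_{h>0}$ in measure for the law of $X_1$. By (26) we may replace the indicator by its limit. The law of $X_1+X_2$ on the event $h(X_1)>0$ has a density. So (28) and (6) give $S(y)/\sigma\to aPF(0)=a/\sqrt{2d}$, which is (5).

*Necessity of solidity.* Suppose (3) holds. By (17), the part of $V(y)/\sigma=\int\varphi s_\sigma$ coming from $h>0$ already contributes $cJ$ to $\Delta_\sigma/\sigma$. Hence $\int_{h<0}\varphi s_\sigma\to0$.

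On the other hand, $s_\sigma\ge1_{\Omega_\sigma}Pv_\sigma$, and the lemma gives $Pv_\sigma\ge aP(h_+)-o(1)$ locally in measure. Both $\varphi$ and $P(h_+)$ are positive in the open unit ball, because $|X|\ge1$ with positive probability. So the volume of $\Omega_\sigma$ in the lower half of that ball tends to zero. By the lemma, $\Omega_\sigma$ fills the upper half. Thus $K$ is solid. ∎

## III. Further discussion and conclusions

The exact formula (9) can be checked against the 3D Pearson flight. There the projection of $\varphi$ on one axis is $\frac32(1-|h|)_+^2$. Equation (8) at $h=0$ reads $\int_0^1(1-h)^2F\,dh=2c/3$, a relation reported in Ref. [4]. Edges and corners do not spoil the first-order law. For polyhedra and other Lipschitz bodies, $\mu$ has a square-integrable density with respect to area [16]. Hence $I(\sigma)=O(\sigma)$ and $J<\infty$, the body is solid, and all of Theorem 3 applies.

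For aggregation, let $K$ be any finite union of balls of radius $\rho$ in 3D, with centers $x_i$ and disjoint interiors. Let $p_i$ be the fraction of Brownian captures made by ball $i$. Then for all $\sigma\le\rho$,
$$\frac{R-R_\sigma}{R}\asymp\frac{\sigma R}{\rho^2}\sum_ip_i^2,\tag{29}$$
with constants independent of the number and arrangement of the balls.

Indeed, $K$ is thick with an absolute $\kappa$ at all scales up to $\rho$, so it suffices to show $I(\sigma)\asymp\sigma\rho^{-2}\Phi_0^2\sum_ip_i^2$. The lower bound follows from the Cauchy–Schwarz inequality, since each sphere is covered by $C(\rho/\sigma)^2$ sets of diameter less than $\sigma$. For the upper bound, compare $v$ with a radial harmonic function in the shell $\rho<|x-x_i|<2\rho$ and use (21). The density of $\mu$ on sphere $i$ is then at most $C\rho^{-2}\mu(B(x_i,4\rho))$, and each ball has boundedly many neighbors.

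Equation (29) answers, up to constants, the question of how the jump length biases the total capture rate of an aggregate. For each fixed cluster, Theorem 3 gives the exact first-order coefficient.

Fractal surfaces behave differently. Suppose a thick trap has a harmonic measure with correlation dimension $D_2$, meaning $\sum_j\mu(B_j)^2=r^{D_2+o(1)}$. Theorem 2 gives
$$\Delta_\sigma=\sigma^{D_2-d+2+o(1)},$$
a rigorous counterpart for discrete walks of the electrode scaling of Ref. [10]. Theorem 1 then forces $D_2\le d-1$.

The linear law can indeed fail. If $J<\infty$, the lemma and Harnack's inequality show that no fixed ball centered on the plane $h=0$ can remain free of the rescaled trap. So there are arbitrarily small flat discs, of radius $r$, every point of which is within $o(r)$ of $\partial K$. A surface with no such discs has $J=\infty$ and $\Delta_\sigma/\sigma\to\infty$. An example is the surface obtained by revolving the Koch snowflake about an axis in its plane that misses it.

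Solidity is not automatic either. Remove from a ball a small open cavity, of fixed relative size, at the center of each cube of a Whitney decomposition. The resulting trap is thick, and Brownian motion from outside cannot distinguish it from the ball. It is not solid, so its loss is of order $\sigma$ but does not obey (3).

We have assumed isotropic jumps and capture at landing points only. No rate is claimed for the $o(\sigma)$ terms, whereas the sphere formula of Ref. [4] is exact for jumps bounded by $2R$. Within this setting, that formula describes the most favorable case: as $\sigma\to0$, every 3D trap that does not look like a sphere from outside loses strictly more of its capture radius.

## References

[1] S. C. Port and C. J. Stone, *Brownian Motion and Classical Potential Theory* (Academic Press, 1978).

[2] R. M. Ziff, J. Stat. Phys. **65**, 1217 (1991).

[3] S. N. Majumdar, A. Comtet and R. M. Ziff, J. Stat. Phys. **122**, 833 (2006).

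[4] R. M. Ziff, S. N. Majumdar and A. Comtet, J. Chem. Phys. **130**, 204104 (2009); arXiv:0810.1565.

[5] D. Siegmund, Adv. Appl. Probab. **11**, 701 (1979).

[6] E. Gobet and S. Menozzi, Stochastic Process. Appl. **120**, 130 (2010); arXiv:0706.4042.

[7] S. Menozzi, SIAM J. Numer. Anal. **44**, 2610 (2006).

[8] J. Jiang and T. Kennedy, *The difference between a discrete and continuous harmonic measure*, arXiv:1506.04313.

[9] L. Wang, K. Xiang and L. Zou, *The first order correction to harmonic measure for random walks of rotationally invariant step distribution*, preprint.

[10] T. C. Halsey and M. Leibig, Ann. Phys. (N.Y.) **219**, 109 (1992).

[11] Prokhorov's theorem; see V. Bally and L. Caramellino, Bernoulli **22**, 2442 (2016).

[12] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Chaps. XII and XVIII.

[13] E. M. Stein and G. Weiss, Acta Math. **103**, 25 (1960).

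[14] V. Agostiniani and L. Mazzieri, *Monotonicity formulas in potential theory*, arXiv:1606.02489.

[15] T. H. Colding, Acta Math. **209**, 229 (2012).

[16] B. E. J. Dahlberg, Arch. Rational Mech. Anal. **65**, 275 (1977).
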